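\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\title{Spreads of non-maximal subspaces\\ in finite classical polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Let $k\ge2$ and let $\cP$ be a finite classical polar space of rank at least
$12k\lceil\log_2k\rceil+20k$, over any finite field. We prove that the points
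of $\cP$ can be partitioned into totally isotropic subspaces of vector
dimension $k$ if and only if the number of points of such a subspace divides
the number of points of $\cP$. For lines we go down to the smallest ranks: we
determine all quadrics with a line spread, and all Hermitian varieties with a
line spread apart from $\cH(4,q^2)$ and $\cH(8,q^2)$. In particular,
$\cQ(6,q)$ and $\cH(7,q^2)$ have line spreads for every $q$. The general
construction rests on a bilinear map obtained from a chain of about $\log_2k$
finite fields.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Throughout the paper dimensions are vector dimensions. A \emph{$k$-spread} of a
finite classical polar space is a partition of its points into totally
isotropic $k$-spaces; thus a line spread is a $2$-spread. In the language of
\cite{KSW,XFY}, these are the Steiner systems of strength one. For projective
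spaces the existence question is answered by Segre's theorem \cite{Segre}:
$\PG(n-1,q)$ can be partitioned into $k$-spaces exactly when counting points
allows it, that is, when $k$ divides $n$. For polar spaces the analogous
statement is false if $k$ equals the rank, and the existence of spreads of
generators is an old problem with many open cases \cite{Thas1981,HT}. Our
subject is the range in which $k$ is smaller than the rank.

In this range the known examples come from few sources. Field reduction gives
$k$-spreads of $\cW(2r-1,q)$ when $k\mid r$, and line spreads of the hyperbolic
and elliptic quadrics of even rank. A spread of generators can be refined, but
on quadrics of rank greater than four such spreads are known only for $q$ even
\cite{Dye,Thas1981}, and on Hermitian varieties of rank greater than one none
is known. There are sporadic line spreads of $\cW(5,3)$ \cite{Hering} and of
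$\cQ(6,3)$ \cite{DV}. Recently Bartoli, Cossidente, Marino and Pavese
\cite{BCMP} constructed line spreads of $\cW(2r-1,q)\cong\cQ(2r,q)$ for all
even $q$ and all $r\ge2$. The case of $\cQ(6,q)$, $q$ odd, is among those left
open by Xu, Feng and Yu \cite[Section~5]{XFY}. Wei{\ss} \cite{Weiss} proved
that designs of every strength exist in polar spaces of large rank, but with
an index that is not prescribed. Partial spreads of non-maximal subspaces were
studied in \cite{GSV}.

We show that the analogue of Segre's theorem holds in all six families of polar
spaces once the rank is slightly more than linear in $k$. Let $k\ge2$ and let
$\cP$ be a finite classical polar space of rank
\[
 r\ \ge\ 12k\lceil\log_2k\rceil+20k .
\]
Then $\cP$ has a $k$-spread if and only if
\begin{equation}\label{eq:div}
 k\mid r,\qquad\text{or}\qquad
 k\mid 2r\ \text{ and $\cP$ is symplectic or parabolic}
\end{equation}
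(Theorem~\ref{thm:main}). Condition~\eqref{eq:div} is exactly what counting
points requires, and the bound on $r$ does not involve the field. We are not
aware of any earlier $k$-spread of a Hermitian variety with $k\ge2$, or of a
quadric in odd characteristic with $k\ge5$.

For lines we obtain more. A nondegenerate quadric of rank at least two has a
line spread if and only if its rank is even or it is parabolic, with the single
classical exception of $\cQ(4,q)$, $q$ odd (Corollary~\ref{cor:quadrics}). A
nondegenerate Hermitian variety of rank at least three, other than
$\cH(8,q^2)$, has a line spread if and only if its rank is even
(Corollary~\ref{cor:hermitian}). We do not decide $\cH(4,q^2)$ and
$\cH(8,q^2)$, and we do not treat line spreads of $\cW(2r-1,q)$ when $q$ and
$r$ are odd and $r\le11$.

As in the symplectic case \cite{DM,BCMP}, a line spread of $\cQ(6,q)$ yields a
perfect two-colouring of the dual polar graph. Colour a plane black if it
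contains a spread line; it cannot contain two. If a spread line meets a plane
$\pi$ of the quadric in a single point, then exactly one plane of the quadric
on that line is adjacent to $\pi$. So $\pi$ has $q^2+q$ or $q^2+q+1$ black
neighbours, according as it is black or not. Such colourings therefore exist
for all $q$.

Section~\ref{sec:reduction} reduces the problem to partitioning a certain cone,
and this in turn to finding a bilinear map. Section~\ref{sec:lines} deals with
lines. Section~\ref{sec:higher} constructs the bilinear map for every $k$ and
proves the general theorem.

\section{Cones and pairings}\label{sec:reduction}
Let $\cP$ be defined by a nondegenerate alternating, quadratic or Hermitian
form on a vector space $V$ over $\F_{q^e}$, where $e=2$ in the Hermitian case
and $e=1$ otherwise. We write $\langle\,\cdot\,,\cdot\,\rangle$ for the
associated reflexive form, $\perp$ for orthogonality, and $r$ for the rank. For
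quadrics, ``isotropic'' means ``singular''. If $R$ is totally isotropic, then
the form pairs $R$ perfectly with $V/R^\perp$, and $R^\perp/R$ carries a polar
space of the same family, of rank $r-\dim R$. These facts and the point counts
below can be found in \cite{HT}.

Fix $k\ge2$. A \emph{block} is a totally isotropic $k$-space. A set $M$ of
vectors is \emph{partitionable} if the set of nonzero isotropic vectors of $M$
is a disjoint union of sets $B\setminus\{0\}$, with $B$ a block. Thus $\cP$ has
a $k$-spread if and only if $V$ is partitionable.

\begin{lemma}\label{lem:counts}
The number of points of a $k$-space divides the number of points of $\cP$ if
and only if \eqref{eq:div} holds.
\end{lemma}

\begin{proof}
Put $\kappa=ek$ and $\rho=er$. The number of points of $\cP$ is
\[
 \frac{(q^{\rho}-1)(q^{\rho+\delta}+1)}{q^e-1},
\]
where $\delta=0$ if $\cP$ is symplectic or parabolic, and $\delta=\pm1$
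otherwise. Hence \eqref{eq:div} is sufficient. Conversely, suppose that
$q^\kappa-1$ divides the numerator and that $g=\gcd(\kappa,\rho)<\kappa$. Then
$d=(q^\kappa-1)/(q^g-1)$ divides $q^{\rho+\delta}+1$. Choose $j$ with
$0\le j\le\kappa/2$ and $\rho+\delta\equiv\pm j\pmod\kappa$. As
$q^\kappa\equiv1\pmod d$, the number $d$ divides $q^j+1$. But
$d\ge q^{\kappa-g}+1$ and $g\le\kappa/2$. It follows that $g=j=\kappa/2$, so
that $\rho\equiv\kappa/2\equiv\rho+\delta\pmod\kappa$. Hence $\delta=0$ and
$k\mid2r$.
\end{proof}

The next lemma is the standard construction of Segre \cite{Segre} and
Beutelspacher \cite{Beutelspacher}.

\begin{lemma}\label{lem:affine}
Let $S\subseteq N\subsetneq W$ be finite vector spaces. Suppose that $c$
divides $\dim W/N$, and that $\dim N/S$ is zero or at least $c$. Then
$W\setminus N$ is a disjoint union of sets $T\setminus S$, where the $T$ are
subspaces of $W$ with $T\cap N=S$ and $\dim T/S=c$. If $\dim W/N=c$, then the
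number of these subspaces is $|N/S|$, and one of them may be prescribed.
\end{lemma}

\begin{proof}
We may assume that $S=0$. By taking a Desarguesian spread of $c$-spaces in
$W/N$, we reduce to $\dim W/N=c$, and then we may assume that $N\ne0$. Write
$W=X\oplus N$, with $X$ the prescribed subspace. Identify $N$ with an extension
of the ground field and fix a linear injection $\iota:X\to N$. The subspaces
$\{x+a\iota(x):x\in X\}$, $a\in N$, are as required.
\end{proof}

In particular,
\begin{equation}\label{eq:flat}
 \begin{gathered}
 \text{if $\Sigma'\subset\Sigma$ are totally isotropic, $\dim\Sigma'\ge k$
 and $\dim\Sigma/\Sigma'=k$,}\\
 \text{then $\Sigma\setminus\Sigma'$ is partitionable.}
 \end{gathered}
\end{equation}

Let $m\ge k$. A \emph{$(k,m)$-cone} is a pair of subspaces $S\subset T$ such
that $S$ is totally isotropic, $\dim S=m$, $\dim T/S=k$ and $T\cap S^\perp=S$.
Geometrically, $T$ meets $\cP$ in a cone with a vertex of dimension $m-k$, and
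$S$ is a maximal subspace of this cone. The following is a model. Let $U$ be an
$m$-space, $X\subseteq U$ a $k$-space, and $U^*$ the space of functionals on
$U$, which are taken to be semilinear, $y(\lambda u)=\lambda^qy(u)$, in the
Hermitian case and linear otherwise. Give $X\oplus U^*$ the form of the
relevant kind for which $X$ and $U^*$ are totally isotropic and
$\langle y,x\rangle=y(x)$.

\begin{lemma}\label{lem:model}
In a $(k,m)$-cone $S\subset T$, the space $S$ has a totally isotropic
complement. For every such complement $X'$ there is an isometry
$T\to X\oplus U^*$ mapping $X'$ to $X$ and $S$ to $U^*$.
\end{lemma}

\begin{proof}
The form induces a surjection $S\to(T/S)^*$. Choose $S_0\subseteq S$ on which
it is bijective, and any complement $X_0$ of $S$ in $T$. Then $X_0\oplus S_0$
is nondegenerate of dimension $2k$ and contains the totally isotropic $k$-space
$S_0$, so it contains a totally isotropic complement of $S_0$. This proves the
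first claim. For the second, identify $X'$ with $X$. Both $S$ and $U^*$ are
then $m$-spaces mapping onto $X^*$, and any isomorphism $S\to U^*$ compatible
with these surjections gives the isometry.
\end{proof}

We call $m$ \emph{good} if $(X\oplus U^*)\setminus U^*$ is partitionable. This
depends only on $k$, on $q$, and on whether the form is alternating, quadratic
or Hermitian. Every block of such a partition is a complement of $U^*$. So, by
Lemma~\ref{lem:model}, if $m$ is good and $S\subset T$ is a $(k,m)$-cone, then
$T\setminus S$ has a partition containing any prescribed totally isotropic
complement of $S$.

\begin{lemma}\label{lem:fibre}
Let $m$ be good. Let $R\subseteq W\subseteq V$, where $R$ is totally isotropic
of dimension at least $m$, and put $N=W\cap R^\perp$. If $\dim W/N=k$, and if
$\dim N-m$ is zero or at least $k$, then $W\setminus N$ is partitionable.
\end{lemma}

\begin{proof}
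The form induces a surjection $R\to(W/N)^*$. Choose an $m$-space
$S\subseteq R$ on which it is still surjective, so that $W\cap S^\perp=N$.
Apply Lemma~\ref{lem:affine} to $S\subseteq N\subset W$ with $c=k$. Each
resulting pair $S\subset T$ is a $(k,m)$-cone.
\end{proof}

The following reduction is in the spirit of the induction over tangent cones in
\cite[Section~3.3]{BCMP}.

\begin{theorem}\label{thm:reduction}
Let $m$ be good, and let $R$ be a totally isotropic subspace whose dimension is
at least $m$ and divisible by $k$. Suppose that $\dim R^\perp-m$ is zero or at
least $k$. If $R^\perp/R$ is partitionable, then $\cP$ has a $k$-spread. In
particular, $\cP$ has a $k$-spread if $k\mid r$, $r\ge m$, and $\dim V-r-m$ is
zero or at least $k$.
\end{theorem}

\begin{proof}
Take a spread of $k$-spaces $W/R^\perp$ in $V/R^\perp$. The sets
$W\setminus R^\perp$ partition $V\setminus R^\perp$, and each is partitionable
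by Lemma~\ref{lem:fibre}. As $\Sigma/R$ runs over the blocks of a partition of
$R^\perp/R$, the sets $\Sigma\setminus R$ partition the isotropic vectors of
$R^\perp\setminus R$, and each is partitionable by \eqref{eq:flat}. Finally,
$R$ has a spread of $k$-spaces. For the last assertion take for $R$ a
generator; then $R^\perp/R$ has no isotropic points.
\end{proof}

For alternating forms $m=k$ is good: take $X=U=\F_{q^k}$ and the graphs of the
maps $x\mapsto\Tr_{q^k|q}(ax\,\cdot\,)$, $a\in\F_{q^k}$. For the other forms we
use a rectangular version of the usual spread sets of matrices, in dual form.
Let $X\subseteq U$ be $\F_{q^2}$-spaces of dimensions $k$ and $m$, and let $Y$
be an $\F_q$-space of dimension $2m-1$. A \emph{$(k,m)$-pairing} is an
$\F_q$-bilinear map $\beta:X\times U\to Y$ such that
\begin{enumerate}
\item[(P1)] $\beta(\lambda x,u)=\beta(x,\lambda^qu)$ for all
$\lambda\in\F_{q^2}$, $x\in X$, $u\in U$;
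\item[(P2)] for $x\ne0$, the kernel of $u\mapsto\beta(x,u)$ is $\F_qx$.
\end{enumerate}

\begin{lemma}\label{lem:pairing}
If a $(k,m)$-pairing exists, then $m$ is good for Hermitian forms over
$\F_{q^2}$, and $2m$ is good for quadratic forms over $\F_q$.
\end{lemma}

\begin{proof}
For $x\ne0$, the map $\beta(x,\cdot\,)$ induces an isomorphism $U/\F_qx\to Y$.
So, as $g$ runs over the $\F_q$-linear functionals on $Y$, the functional
$g(\beta(x,\cdot\,))$ runs exactly once over the $\F_q$-linear functionals on
$U$ which vanish at $x$.

Consider the Hermitian model. Every $\F_q$-linear functional on $U$ equals
$\Tr_{q^2|q}\circ\,y$ for a unique $y\in U^*$. Define $A_g:X\to U^*$ by
\[
 \Tr_{q^2|q}\bigl(A_g(x)(u)\bigr)=g(\beta(x,u)).
\]
By (P1), the map $A_g$ is $\F_{q^2}$-linear. A vector $x+y$ is isotropic if and
only if $\Tr_{q^2|q}(y(x))=0$. Hence the $k$-spaces $\{x+A_g(x):x\in X\}$
consist of isotropic vectors, so they are blocks, and every isotropic vector
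outside $U^*$ lies in exactly one of them.

For quadratic forms, regard $U$ as an $\F_q$-space of dimension $2m$, and
replace $X$ by one of its $\F_q$-subspaces of dimension $k$. Now $x+y$ is
isotropic if and only if $y(x)=0$, and the graphs of the maps
$x\mapsto g(\beta(x,\cdot\,))$ form the required partition.
\end{proof}

\section{Line spreads}\label{sec:lines}
In this section $k=2$. The coefficient of $t^i$ in a polynomial $z$ is denoted
by $z_i$.

\subsection{A line spread of \texorpdfstring{$\cQ(6,q)$}{Q(6,q)}}

We first partition the points which are not orthogonal to a fixed line. We then
replace $q^3$ of the lines used by $q^3+q^2$ others, which cover the same
points together with all the missing ones off the fixed line.

\begin{theorem}\label{thm:Q6}
The parabolic quadric $\cQ(6,q)$ has a line spread for every odd $q$.
\end{theorem}

\begin{proof}
Let $P_j$ be the space of polynomials of degree at most $j$ in $\F_q[t]$.
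Multiplication modulo an irreducible cubic makes $P_2$ a field. All products
below are taken in this field; the product of two elements of $P_1$ is their
ordinary product. For $u,x\in P_1$ and $z,w\in P_2$ put
\[
 [u,x]=u_0x_1-u_1x_0,\qquad D(z,w)=z_1w_1-2z_0w_2-2z_2w_0 .
\]
Then $D(z,z)$ is the discriminant of $z$, and $x\mapsto x^2$ induces a
bijection from the points of $\PG(P_1)$ to the points of the conic $D(z,z)=0$.
For $a,u,x\in P_1$, direct computation gives
\begin{equation}\label{eq:disc}
 D(ax,ux)=[a,x][u,x],\qquad D(x^2,au)=-2[a,x][u,x].
\end{equation}
In particular, for $x\ne0$ the orthogonal space of $x^2$ with respect to the
nondegenerate form $D$ is $xP_1$.

Define $\cQ(6,q)$ on $V=P_1\oplus P_2\oplus P_1^*$ by the form
$(x,z,y)\mapsto D(z,z)-y(x)$. For $a\in P_2$ and $c\in\F_q$ let
\[
 \ell_{a,c}=\bigl\{\bigl(x,\ ax,\ u\mapsto D(ax,au)+c[u,x]\bigr):x\in P_1\bigr\}.
\]
These are lines of the quadric. A singular vector $(x,z,y)$ with $x\ne0$ lies
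on exactly one of them. Indeed $z=ax$ determines $a$, and then
$u\mapsto y(u)-D(ax,au)$ vanishes at $x$, which determines $c$.

Write $v(a,x)$ for the vector of $\ell_{a,0}$ with first coordinate $x$, and
fix $x\ne0$. Since $D(x^2,xu)=0$ for $u\in P_1$, we have, for $\lambda\in\F_q$,
\begin{equation}\label{eq:newline}
 v(a+\lambda x,x)=v(a,x)+\lambda\bigl(0,x^2,\eta_x(a)\bigr),
\end{equation}
where $\eta_x:P_2\to P_1^*$ is the linear map given by
\[
 \eta_x(a)(u)=D(ax,xu)+D(x^2,au).
\]
We claim that $\ker\eta_x=\F_qx$. If $\eta_x(a)=0$, then taking $u=x$ gives
$2D(ax,x^2)=0$. So $ax\in xP_1$, and $a\in P_1$ because $P_2$ is a field. For
$a\in P_1$, \eqref{eq:disc} gives $\eta_x(a)(u)=-[a,x][u,x]$, and the claim
follows. Thus $\eta_x$ induces a bijection $P_2/\F_qx\to P_1^*$.

For each coset $a+\F_qx$, take the line spanned by $v(a,x)$ and
$(0,x^2,\eta_x(a))$. By \eqref{eq:newline} and the claim, these $q^2$ lines
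partition the set of points represented by
\[
 v(a,x),\quad a\in P_2,\qquad\text{and}\qquad(0,x^2,y),\quad y\in P_1^*.
\]
All these points are singular. Letting $x$ run over representatives of the
points of $\PG(P_1)$, we obtain $q^2(q+1)$ lines of the quadric. They partition
the union of the lines $\ell_{a,0}$ and of the set of singular points $(0,z,y)$
with $z\ne0$. Together with the $q^3(q-1)$ lines $\ell_{a,c}$, $c\ne0$, and the
line $x=z=0$, they form a line spread.
\end{proof}

\begin{corollary}\label{cor:quadrics}
A nondegenerate quadric of rank $r\ge2$, other than $\cQ(4,q)$ with $q$ odd,
has a line spread if and only if $r$ is even or the quadric is parabolic. For
$q$ odd, $\cQ(4,q)$ has none.
\end{corollary}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:counts}, and $\cQ(4,q)$ has a
spread if and only if $q$ is even \cite[3.4.1]{PT}. A regulus of $\cQ^+(3,q)$
shows that $m=2$ is good. If $r$ is even, Theorem~\ref{thm:reduction} therefore
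applies unless $\dim V-r-2=1$, which happens only for $\cQ(4,q)$. The quadric
$\cQ(6,q)$ has a line spread by Theorem~\ref{thm:Q6} if $q$ is odd. If $q$ is
even, it is isomorphic to $\cW(5,q)$, which has a line spread by
\cite[Corollary~3.6]{BCMP}. For $\cQ(2r,q)$ with $r\ge5$ odd, apply
Theorem~\ref{thm:reduction} with $\dim R=r-3$.
\end{proof}

\subsection{Line spreads of Hermitian varieties}

The surface $\cH(3,q^2)$ has no spread \cite[3.4.1]{PT}, so $m=2$ is not good
for Hermitian forms. We show that $m=4$ is good.

\begin{theorem}\label{thm:pairing24}
A $(2,4)$-pairing exists for every $q$.
\end{theorem}

\begin{proof}
Now let $P_j$ be the space of polynomials of degree at most $j$ in
$\F_{q^2}[t]$. Let $f=t^3+ct^2+at+b$ be irreducible in $\F_q[t]$, with root
$\theta\in\F_{q^3}$. Then $b\neq0$, and $f$ is also irreducible over
$\F_{q^2}$. Put $\gamma=\theta^2+c\theta\ne0$ and choose
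$\nu\in\F_{q^2}\setminus\F_q$. A bar denotes the $q^3$-th power on $\F_{q^6}$;
on $\F_{q^2}$ this is the $q$-th power.

For $x\in P_1$ put $x'=\bar x_0(t^2+ct)-\bar x_1(at+b)\in P_2$. Then
\begin{equation}\label{eq:prime}
 x'(\theta)=\gamma\,\overline{x(\theta)},\qquad
 x'_2=\bar x_0,\qquad x'_0=-b\bar x_1 .
\end{equation}
The linear map $P_4\to\F_{q^6}\times\F_{q^2}\times\F_{q^2}$,
$v\mapsto(v(\theta),v_4,v_0)$, is injective, hence bijective. So for $u\in P_3$
there is a unique $u^*\in P_4$ with
\begin{equation}\label{eq:star}
 u^*(\theta)=\gamma\,\overline{u(\theta)},\qquad
 u^*_4=\nu\bar u_0,\qquad u^*_0=-b\bar u_3/\bar\nu .
\end{equation}
Take $U=P_3$, embed $X=P_1$ in $U$ by $x\mapsto tx$, and set
\[
 \beta(x,u)=x'u-xu^*\in P_5 .
\]
The maps $x\mapsto x'$ and $u\mapsto u^*$ are semilinear, so (P1) holds. For
$w=\beta(x,u)$ we have
\[
 w(\theta)=\gamma\bigl(\overline{x(\theta)}u(\theta)-x(\theta)\overline{u(\theta)}\bigr),
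 \quad w_5=\bar x_0u_3-\nu x_1\bar u_0,
 \quad w_0=b\bigl(x_0\bar u_3/\bar\nu-\bar x_1u_0\bigr).
\]
Hence $\beta$ takes its values in
\[
 Y=\bigl\{w\in P_5:\ \overline{w(\theta)}=-w(\theta),\ \ \nu\bar w_0=bw_5\bigr\}.
\]
As $w(\theta)$, $w_0$ and $w_5$ can be prescribed independently on $P_5$, the
$\F_q$-dimension of $Y$ is $12-3-2=7$.

It remains to prove (P2). Let $x\ne0$ and $x'u=xu^*$. We first show that $u=xz$
for some $z\in P_2$. If $x_1=0$, then $x$ is constant and $\deg x'=2$, so
$\deg u\le2$. Otherwise $x=x_1(t-\tau)$ with $\tau\in\F_{q^2}$, and
\[
 x'(\tau)=-\bar x_1\bigl(\tau\bar\tau(\tau+c)+a\tau+b\bigr).
\]
If $\tau\in\F_q$, this is $-\bar x_1f(\tau)\ne0$. If $\tau\notin\F_q$, it can
vanish only if $\tau\bar\tau+a=c\tau\bar\tau+b=0$, which would give
$f=(t+c)(t^2+a)$. So $x'(\tau)\ne0$, and $x$ divides $u$.

For $z\in P_2$ we have $\beta(x,xz)=0$ if and only if $(xz)^*=x'z$. By
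\eqref{eq:prime} and \eqref{eq:star}, and since $x(\theta)\ne0$, this amounts
to
\[
 \overline{z(\theta)}=z(\theta),\qquad
 \bar x_0(z_2-\nu\bar z_0)=0,\qquad \bar x_1(\bar z_2-\bar\nu z_0)=0 .
\]
The first equation says that $z\in\F_q[t]$, and the other two say that
$z_2=\nu\bar z_0$. Since $\nu\notin\F_q$, the solutions are the
$\F_q$-multiples of $t$. Thus the kernel of $\beta(x,\cdot\,)$ is $\F_q\,tx$, as
required.
\end{proof}

\begin{corollary}\label{cor:hermitian}
A nondegenerate Hermitian variety of rank $r\ge3$, other than $\cH(8,q^2)$, has
a line spread if and only if $r$ is even.
\end{corollary}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:counts}. By
Theorem~\ref{thm:pairing24} and Lemma~\ref{lem:pairing}, $m=4$ is good. For
even $r\ge4$, Theorem~\ref{thm:reduction} applies unless $\dim V-r-4=1$, which
happens only for $\cH(8,q^2)$.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

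\subsection{A pairing from a chain of fields}

Suppose that $X$ is embedded in a field with an involution $u\mapsto\bar u$
that is nontrivial on $\F_{q^2}$. The map $(x,u)\mapsto\bar xu-x\bar u$
satisfies (P1), but its kernel consists of all multiples of $x$ by elements of
the fixed field. We shall adjoin further fields containing $X$, each of which
changes the dimension of the kernel by a multiple of its degree. Every new
field corrects one binary digit of this dimension, until it equals one.

\begin{lemma}\label{lem:maps}
Let $K$ be a finite extension of $\F_q$ and let $H,E$ be finite $K$-spaces.
\begin{enumerate}
\item[(i)] If $Z$ is an $\F_q$-subspace of $H$ with $|Z|\le|E|$, then some
$K$-linear map $\varphi:H\to E$ is injective on $Z$.
\item[(ii)] If $Z$ is an $\F_q$-subspace of $E$ with $|Z|\,|H|\ge|E|$, then
some $K$-linear map $\psi:H\to E$ satisfies $\psi(H)+Z=E$.
\end{enumerate}
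\end{lemma}

\begin{proof}
A given nonzero vector of $H$ is killed by a proportion $1/|E|$ of all
$K$-linear maps $H\to E$, and $|Z|-1<|E|$. This proves (i). A nonzero
$\F_q$-linear functional on $E$ has the form $\Tr_{K|\F_q}\circ\,g$, with
$g\ne0$ a $K$-linear functional. It vanishes on $\psi(H)$ if and only if
$g\psi=0$, which holds for a proportion $1/|H|$ of all $\psi$. Only
$|E|/|Z|-1<|H|$ nonzero functionals vanish on $Z$, and (ii) follows.
\end{proof}

\begin{theorem}\label{thm:chain}
For every $q$ and every $k\ge2$ there is a $(k,m)$-pairing with
\[
 2m\le12k\lceil\log_2k\rceil+15k .
\]
\end{theorem}

\begin{proof}
Put $L=\lceil\log_2k\rceil+1$, so that $2^{L-1}<2k\le2^L$. For $1\le i\le L$
let $a_i$ be the least integer of the form $2^i3^j$, $j\ge0$, which is at least
$2k$, and put $a_0=a_1$. Then
\[
 2k\le a_i<6k,\qquad a_L=2^L,\qquad a_i\mid2a_{i-1}\quad(1\le i\le L).
\]
Let $K_i=\F_{q^{a_i}}$ and, for $i\ge1$, let $E_i=\F_{q^{2a_{i-1}}}$, all inside
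one algebraic closure. Every $K_i$ contains $\F_{q^2}$, and $E_i$ contains both
$K_{i-1}$ and $K_i$.

Starting with the odd number $n_0=a_0/2$, we define integers $n_i$ such that
\[
 0<n_i<2a_i,\qquad n_i\equiv1\pmod{2^{i+1}},\qquad
 n_i\equiv n_{i-1}\pmod{a_i}\quad(i\ge1).
\]
This is possible because $a_i\equiv2^i\pmod{2^{i+1}}$ for $i\geq1$: one of
$n_{i-1}$ and $n_{i-1}+a_i$ is congruent to $1$ modulo $2^{i+1}$, and we take
its residue modulo $2a_i$. Since $2a_L=2^{L+1}$, we have $n_L=1$.

Next we construct $K_i$-spaces $H_i$ and $\F_q$-subspaces $Z_i\subseteq H_i$ of
dimension $n_i$. Let $H_0=K_0$ and $Z_0=\F_{q^{n_0}}$. For $i\ge1$, the number
$2a_{i-1}-n_{i-1}+n_i$ is a positive multiple of $a_i$; let $H_i$ be a
$K_i$-space having this dimension over $\F_q$. By Lemma~\ref{lem:maps} there
are a $K_{i-1}$-linear map $\varphi_i:H_{i-1}\to E_i$, injective on $Z_{i-1}$,
and a $K_i$-linear map $\psi_i:H_i\to E_i$ with
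$\psi_i(H_i)+\varphi_i(Z_{i-1})=E_i$. Then
\[
 Z_i=\psi_i^{-1}\bigl(\varphi_i(Z_{i-1})\bigr)
\]
has codimension $2a_{i-1}-n_{i-1}$ in $H_i$, and so has dimension $n_i$.

Let a bar denote the involution of $K_0$ with fixed field $Z_0$. As $n_0$ is
odd, it induces the $q$-th power on $\F_{q^2}$. On
$U=H_0\oplus\dots\oplus H_L$ consider the system
\begin{equation}\label{eq:system}
 z_0=\bar z_0,\qquad\varphi_i(z_{i-1})=\psi_i(z_i)\quad(1\le i\le L).
\end{equation}
In any solution $z_i\in Z_i$ for all $i$, by induction. Conversely, for each
$z_i\in Z_i$ there is exactly one $z_{i-1}\in Z_{i-1}$ with
$\varphi_i(z_{i-1})=\psi_i(z_i)$. So the solutions correspond bijectively to
the elements of $Z_L$. Hence they are the $\F_q$-multiples of a single nonzero
vector $(\zeta_0,\dots,\zeta_L)$.

Make $U$ an $\F_{q^2}$-space by letting $\lambda$ act on $H_i$ as
multiplication by $\lambda^{q^i}$. Let $X=\F_{q^2}^k$. Since $a_i\ge2k$, there
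are additive injections $X\to K_i$, $x\mapsto x_i$, with
$(\lambda x)_i=\lambda^{q^i}x_i$. We embed $X$ in $U$ by the $\F_{q^2}$-linear
injection $x\mapsto(x_0\zeta_0,\dots,x_L\zeta_L)$. Put
\[
 Y=\{w\in K_0:\bar w=-w\}\oplus E_1\oplus\dots\oplus E_L,
\]
and define $\beta=(\beta_0,\dots,\beta_L):X\times U\to Y$ by
\[
 \beta_0(x,u)=\bar x_0u_0-x_0\bar u_0,\qquad
 \beta_i(x,u)=x_i\,\varphi_i(u_{i-1})-x_{i-1}\,\psi_i(u_i)\quad(i\ge1),
\]
where the products in $\beta_i$ are taken in $E_i$.

Both $\beta_0(\lambda x,u)$ and $\beta_0(x,\lambda^qu)$ equal
$\lambda^q\bar x_0u_0-\lambda x_0\bar u_0$. For $i\ge1$, both
$\beta_i(\lambda x,u)$ and $\beta_i(x,\lambda^qu)$ equal
\[
 \lambda^{q^i}x_i\,\varphi_i(u_{i-1})-\lambda^{q^{i-1}}x_{i-1}\,\psi_i(u_i),
\]
because $\lambda^{q^{i+1}}=\lambda^{q^{i-1}}$. This proves (P1). If $x\ne0$,
then all $x_i$ are nonzero, and we can write $u_i=x_iz_i$ with $z_i\in H_i$. We
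get
\[
 \beta_0(x,u)=x_0\bar x_0(z_0-\bar z_0),\qquad
 \beta_i(x,u)=x_{i-1}x_i\bigl(\varphi_i(z_{i-1})-\psi_i(z_i)\bigr).
\]
Thus $\beta(x,u)=0$ if and only if $(z_0,\dots,z_L)$ solves \eqref{eq:system},
which proves (P2). Finally,
\[
 \dim_{\F_q}U=a_0+\sum_{i=1}^L(2a_{i-1}-n_{i-1}+n_i)
 =1+n_0+\sum_{i=1}^L2a_{i-1}=1+\dim_{\F_q}Y .
\]
Since $n_0<3k$, this number $2m$ is at most
$3k+12kL=12k\lceil\log_2k\rceil+15k$.
\end{proof}

\subsection{A replacement in symplectic and parabolic spaces}

Theorems~\ref{thm:reduction} and~\ref{thm:chain} will settle the case
$k\mid r$. If $k\mid2r$ but $k\nmid r$, the same argument leaves uncovered a
cone over a polar space of rank $k/2$. That polar space has as many points as a
block. We cover the cone by exchanging its points, one at a time, for the
points of a block lying elsewhere. Arguments of this kind are known as
absorption in design theory; see \cite{KSS}.

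In this subsection $k$ is even, and $\cP$ is either symplectic, or parabolic
with $q$ odd.

\begin{lemma}\label{lem:absorb}
Let $m$ be good. Let $J\subseteq R\subseteq N\subseteq W$ be subspaces of $V$
such that $R$ is totally isotropic and
\[
 N=W\cap R^\perp,\qquad W\subseteq J^\perp,\qquad\dim J=\dim W/N=k,\qquad
 \dim R\ge m+2k+1 .
\]
Suppose that $N=V_0\oplus R$, where $V_0$ is nondegenerate and has exactly
$(q^k-1)/(q-1)$ isotropic points. Then
$(W\setminus N)\cup\bigl((V_0\oplus J)\setminus J\bigr)$ is partitionable.
\end{lemma}

\begin{proof}
The pair $R\subset W\cap V_0^\perp$ is a $(k,\dim R)$-cone. By
Lemma~\ref{lem:model}, $W=X\oplus N$ for some block $X$ orthogonal to $V_0$.
The space $R\cap W^\perp$ contains $J$ and has codimension $k\le m$ in $R$. So
we can write
\[
 R=S\oplus J\oplus G\oplus G',\qquad\dim S=m,\quad\dim G=k,\quad G'\ne0,
\]
with $J\oplus G\oplus G'\subseteq W^\perp$. Then $W\cap S^\perp=N$.

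Identify both $X$ and $G$ with $\F_{q^k}$, and write the vectors of the totally
isotropic space $X\oplus G$ as pairs. For $a\in\F_{q^k}$ put
\[
 X_a=\{(x,ax):x\in\F_{q^k}\},\qquad
 N'=V_0\oplus S\oplus J\oplus G',\qquad W_a=X_a\oplus N'.
\]
The sets $W_a\setminus N'$ partition $W\setminus N$. As $W_a\cap S^\perp=N'$,
each of them is partitionable by Lemma~\ref{lem:fibre}.

We claim that, for every isotropic $1$-space $z$ of $V_0$, the set
$W_a\setminus N'$ remains partitionable after the vectors of the totally
isotropic space $X_a\oplus z\oplus J$ are removed from it. Put
$S'=S\oplus z\oplus J$. Since $\dim V_0\ge k$ and $G'\ne0$, we have
$\dim N'/S'\ge k$. By Lemma~\ref{lem:affine}, $W_a\setminus N'$ is a disjoint
union of sets $T\setminus S'$, with $T\cap N'=S'$ and $\dim T/S'=k$, one of the
spaces $T$ being $T_0=X_a\oplus S'$. For $T\ne T_0$, the set $T\setminus S'$ is
partitionable by Lemma~\ref{lem:fibre}, because $T\cap S^\perp=S'$ and
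$\dim S'=m+k+1$. For $T_0$, take a partition of $(X_a\oplus S)\setminus S$ in
which $X_a$ is a block. The space $z\oplus J$ is totally isotropic and
orthogonal to $T_0$. So, as $B$ runs over the blocks of this partition, the
sets
\[
 (B\oplus z\oplus J)\setminus(z\oplus J)
\]
partition the isotropic vectors of $T_0\setminus S'$. Each is partitionable by
\eqref{eq:flat}, and omitting the one with $B=X_a$ proves the claim.

Now consider the block $B_0=\{(x,x^q):x\in\F_{q^k}\}$. Its $1$-space $p$
spanned by $(x,x^q)$ lies in $X_{a(p)}$, where $a(p)=x^{q-1}$, and distinct $p$
give distinct values $a(p)$. Choose any bijection $p\mapsto z_p$ from the
$1$-spaces of $B_0$ to the isotropic $1$-spaces of $V_0$, and put
\[
 \Sigma_p=X_{a(p)}\oplus z_p\oplus J .
\]
Apply the claim to each pair $(a(p),z_p)$, and partition the whole of
$W_a\setminus N'$ for all other $a$. The isotropic vectors of
$(W\setminus N)\cup((V_0\oplus J)\setminus J)$ which are still uncovered form
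the disjoint union of the sets $\Sigma_p\setminus J$. Each set
$\Sigma_p\setminus(p\oplus J)$ is partitionable by \eqref{eq:flat}. What is
left is
\[
 \bigcup_p\bigl((p\oplus J)\setminus J\bigr)=(B_0\oplus J)\setminus J,
\]
and this is partitionable by \eqref{eq:flat} as well.
\end{proof}

\begin{theorem}\label{thm:half}
Let $m$ be good. If $r\equiv k/2\pmod k$ and $r\ge m+5k$, then $\cP$ has a
$k$-spread.
\end{theorem}

\begin{proof}
Put $n=r-k/2$. Then $k\mid n$ and $n\ge m+4k+1>5k$. Choose totally isotropic
spaces $J\subset R'\subset R$ of dimensions $k$, $n-2k$ and $n$. Every
complement of $R$ in $R^\perp$ is nondegenerate of rank $k/2$. It has dimension
$c\in\{k,k+1\}$ and exactly $(q^k-1)/(q-1)$ isotropic points.

By Lemma~\ref{lem:affine} for $R'\subset R\subset R^\perp$, the set
$R^\perp\setminus R$ is the disjoint union of $q^{2k}$ sets $N\setminus R'$,
with $N\cap R=R'$ and $\dim N/R'=c$. By the same lemma for
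$J\subset R'\subset N$, each $N\setminus R'$ is the disjoint union of
$q^{n-3k}$ sets
\[
 (V_0\oplus J)\setminus J,\qquad\text{where }N=V_0\oplus R'.
\]
Here $V_0$ is also a complement of $R$ in $R^\perp$. For each $N$, divide these
sets arbitrarily into batches of size $q^{2k}$. In total there are $q^{n-3k}$
batches.

The spaces $R'^\perp/R^\perp\subset J^\perp/R^\perp\subset V/R^\perp$ have
dimensions $2k$, $n-k$ and $n$. Give $V/R^\perp$ the structure of an
$\F_{q^k}$-space in which the two smaller spaces are $\F_{q^k}$-subspaces, and
let $W/R^\perp$ run over the resulting Desarguesian spread. The number of
spaces $W$ with $W\subseteq J^\perp$ and $W\cap R'^\perp=R^\perp$ is
\[
 \frac{q^{n-k}-q^{2k}}{q^k-1}\ \ge\ q^{n-2k}.
\]
So we can assign a different such $W$ to each batch.

Consider a batch belonging to $N$, and the space $W$ assigned to it. Since
$\dim R^\perp/N=2k$, Lemma~\ref{lem:affine} divides $W\setminus R^\perp$ into
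$q^{2k}$ sets $W'\setminus N$, with $\dim W'/N=k$ and
$W'\cap R'^\perp=W'\cap R^\perp=N$. Match these with the $q^{2k}$ members of
the batch. By Lemma~\ref{lem:absorb}, applied to
$J\subset R'\subset N\subset W'$, the union of each matched pair is
partitionable.

We have now covered $R^\perp\setminus R$, and $W\setminus R^\perp$ for all
assigned $W$. For the remaining $W$, the set $W\setminus R^\perp$ is
partitionable by Lemma~\ref{lem:fibre}. A spread of $k$-spaces in $R$ completes
the partition.
\end{proof}

\subsection{The existence theorem}

We can now assemble the pieces.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $\cP$ be a finite classical polar space of rank
$r\ge12k\lceil\log_2k\rceil+20k$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cP$ has a $k$-spread.
\item[(ii)] The number of points of a $k$-space divides the number of points of
$\cP$.
\item[(iii)] Either $k\mid r$, or $k\mid2r$ and $\cP$ is symplectic or
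parabolic.
\end{enumerate}
If $\cP$ is symplectic, it suffices that $r\ge6k$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) is equivalent to (iii) by
Lemma~\ref{lem:counts}. Assume (iii). A parabolic quadric with $q$ even may be
replaced by the isomorphic symplectic space. In the symplectic case $m=k$ is
good. In the other cases, Theorem~\ref{thm:chain} and Lemma~\ref{lem:pairing}
give a good $m\le12k\lceil\log_2k\rceil+15k$. So in every case there is a good
$m$ with $r\ge m+5k$. If $k\mid r$, then Theorem~\ref{thm:reduction} applies,
since $\dim V-r-m\ge r-m\ge k$. Otherwise $k$ is even and
$r\equiv k/2\pmod k$, and Theorem~\ref{thm:half} applies.
\end{proof}

We do not know whether the hypothesis on the rank can be weakened to $r>k$. For
quadrics and symplectic spaces in even characteristic it can, by combining
Theorem~\ref{thm:reduction} with known spreads.

\begin{corollary}\label{cor:even}
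Let $q$ be even and $2\le k<r$. A nondegenerate quadric or a symplectic polar
space of rank $r$ over $\F_q$ has a $k$-spread if and only if \eqref{eq:div}
holds.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Consider first $\cW(2r-1,q)\cong\cQ(2r,q)$. If
$k\mid r$, use Theorem~\ref{thm:reduction} with $m=k$. Otherwise $k=2h$ with
$h\mid r$, and we apply field reduction to a line spread of $\cW(2r/h-1,q^h)$,
which exists by \cite[Corollary~3.6]{BCMP}.

In the other cases $k\mid r$. For $q$ even, the elliptic quadrics and the
hyperbolic quadrics of even rank have spreads of generators
\cite{Dye,Thas1981}, and we partition each generator into $k$-spaces. For a
hyperbolic quadric of odd rank, $k$ is odd and $r\ge3k$. Take a spread of
generators of $\cQ^+(2k+1,q)$, a member $S$ of it, and a hyperplane $T$
containing $S$. Then $S\subset T$ is a $(k,k+1)$-cone, and the other members
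meet $T$ in blocks which partition the isotropic vectors of $T\setminus S$. So
$m=k+1$ is good, and Theorem~\ref{thm:reduction} applies because $r-m\ge k$.
\end{proof}

\end{document}
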